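\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Nonparametric minimal cones with an isolated singularity]{Nonparametric
minimal cones with an isolated singularity in all dimensions above three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\textbf{Introduction}}

The purpose of this note is to determine the dimensions $n$ in which a minimal
cone can be a graph over $\mathbb{R}^{n}$ and be singular exactly at its vertex.
The graph of $f:\mathbb{R}^{n}\rightarrow\mathbb{R}^{m}$ is minimal when
\begin{equation}
\sum_{i,j=1}^{n}D_{i}\left(\sqrt{\det g}\,g^{ij}D_{j}F\right)=0,\label{MS}
\end{equation}
where $F(x)=(x,f(x))$ and $g=I+Df^{T}Df$. We call $f$ a \emph{regular cone
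solution} if it is homogeneous of order one, and is a smooth solution to
(\ref{MS}) in $\mathbb{R}^{n}\setminus\{0\}$. Its graph meets the unit sphere in
an embedded minimal $(n-1)$-sphere, the \emph{link}. The \emph{density} of $f$
is the volume of the link divided by $|\mathbb{S}^{n-1}|$. These solutions are
the models at which the dimension reduction for singularities of Lipschitz
minimal graphs ends (cf.\ \cite{D}).

A regular cone solution is linear if $m=1$ (see \cite{Mos}). It is also linear
if $n\leq3$, by the theorem of Barbosa \cite{Ba} and Fischer-Colbrie \cite{FC};
Han, Nadirashvili and Yuan \cite{HNY} showed that only ellipticity is needed
for this. Lawson and Osserman \cite{LO} found nonlinear examples for $n=4,8,16$,
and Xu, Yang and Zhang \cite{XYZ} for every even $n\geq4$, with a codimension
that grows with $n$. All these examples factor through a Hopf fibration of
$\mathbb{S}^{n-1}$, so they require $n$ to be even. Adding dummy variables does
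not help, since the resulting cylinders have singular links. We know of no
example in the literature with $n$ odd. This leaves the question of whether the
rigidity of two dimensional links persists for links of higher even dimension.
It does not, and one fixed codimension serves for all $n$.

\begin{theorem}
\label{main} For every $n\geq5$ there are infinitely many nonlinear regular
cone solutions $f:\mathbb{R}^{n}\rightarrow\mathbb{R}^{5}$ with Lipschitz
constant at most $42$ and with pairwise different densities.
\end{theorem}

Thus nonlinear regular cone solutions exist if and only if $n\geq4$. The
restriction $n\geq5$ in the statement about densities is sharp.

\begin{theorem}
\label{four} For any $m$ and $L$, the regular cone solutions
$f:\mathbb{R}^{4}\rightarrow\mathbb{R}^{m}$ with Lipschitz constant at most $L$
have only finitely many densities.
\end{theorem}

Theorem \ref{main} can be read as a statement about the Gauss map. By \cite{Ba}
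and \cite{FC}, a minimal two-sphere in a round sphere is totally geodesic if its
unit normal multivector has positive inner product with a fixed simple unit
multivector. For our links this inner product is $(\det g)^{-1/2}$, and $Df$ has
rank at most three. Hence for each $k\geq4$ there are infinitely many mutually
non-isometric embedded minimal $k$-spheres in $\mathbb{S}^{k+5}$ for which the
inner product is at least $43^{-3}$.

Our construction says nothing about codimensions below five. In particular it
does not decide whether there is a nonlinear example with $m=2$, a question
recorded in \cite{XYZ}.

The idea of the proof of Theorem \ref{main} is as follows. We start from a cone
over $\mathbb{R}^{4}$ found in \cite{XYZ}, and multiply it by
$\mathbb{R}^{n-4}$. The link of the product is singular along a great sphere
$\mathbb{S}^{n-5}$. In a symmetric class, the links which are smooth along this
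sphere form a one parameter family of solutions to an ordinary differential
equation. As the parameter tends to zero they spiral around the singular link,
and so infinitely many of them close up smoothly at the other end. An invariant
region keeps all of them graphical. The difference between the volumes of two
consecutive links is a weighted area enclosed by the spiral, and cannot vanish.

The reduction to an ordinary differential equation is the method of Hsiang and
Lawson \cite{HL}. Ding and Yuan \cite{DY} used such a reduction to resolve the
Lawson--Osserman cones by smooth entire graphs. The cone we start from, the
entire graph asymptotic to it, and the spiraling of that graph are due to Xu,
Yang and Zhang \cite{XYZ}. Producing closed solutions by winding around a
singular one goes back to Hsiang \cite{H} for minimal hyperspheres and to
B\"{o}hm \cite{Bo} for Einstein metrics, and we follow their scheme. What has to
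be added here is that the closed solutions remain graphs, with a slope bound
independent of $n$.

Theorem \ref{main} is proved in Section 2. Theorem \ref{four} is a short
consequence of known results, and is proved in Section 3.

\section{\textbf{Proof of the Main Theorem}}

Write $\mathbb{R}^{n}=\mathbb{C}^{2}\times\mathbb{R}^{\ell}$ with
$\ell=n-4\geq1$, and identify $\mathbb{R}^{5}$ with the traceless symmetric
$3\times3$ matrices. Let $\eta:\mathbb{S}^{3}\rightarrow\mathbb{S}^{2}$ be the
Hopf map, and set
\[
\varphi=\sqrt{\tfrac{3}{2}}\left(\eta\eta^{T}-\tfrac{1}{3}I\right)
:\mathbb{S}^{3}\rightarrow\mathbb{S}^{4}.
\]
The map $\varphi$ is $U(2)$ equivariant and constant on the Hopf circles. Since
$|d\varphi(v)|^{2}=3|d\eta(v)|^{2}$, it stretches the vectors orthogonal to
these circles by the factor $\sqrt{12}$. We look for solutions of the form
\begin{equation}
f(x,y)=\rho(r,s)\,\varphi\left(\frac{x}{|x|}\right),\qquad r=|x|,\quad s=|y|,
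\label{ansatz}
\end{equation}
with $\rho$ homogeneous of order one. The graph of $\rho$ will be the cone over
a curve
\begin{equation}
(r,\rho,s)=(\sin t\cos\theta,\ \sin t\sin\theta,\ \cos t),\qquad
\theta=\theta(t),\quad0<t<\frac{\pi}{2}.\label{curve}
\end{equation}
The corresponding link consists of the points
$(r\omega,s\upsilon,\rho\varphi(\omega))$ with $\omega\in\mathbb{S}^{3}$ and
$\upsilon\in\mathbb{S}^{\ell-1}$. The orbit over a point of the curve has volume
$|\mathbb{S}^{3}||\mathbb{S}^{\ell-1}|\,s^{\ell-1}r(r^{2}+12\rho^{2})$ and is
orthogonal to the curve. Up to a constant factor, the volume of the link is
therefore
\begin{equation}
V=\int_{0}^{\pi/2}a(t)W(\theta)\sqrt{1+\theta'^{2}\sin^{2}t}\;dt,\label{vol}
\end{equation}
where
\[
a(t)=\sin^{3}t\cos^{\ell-1}t,\qquad W(\theta)=\cos\theta\,(1+11\sin^{2}\theta).
\]

Extremals of (\ref{vol}) give minimal cones. Indeed, the mean curvature vector
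at a point is fixed by the stabilizer of that point in $U(2)\times O(\ell)$, so
it lies in
$\mathbb{C}\omega\oplus\mathbb{R}\upsilon\oplus\mathbb{R}\varphi(\omega)$. As
$i\omega$ is tangent to the cone, the mean curvature vector is a multiple of the
normal of the curve (\ref{curve}). This multiple depends only on $t$, and it
vanishes if $V$ is stationary under compactly supported variations of $\theta$.

Define $\alpha\in(-\pi/2,\pi/2)$ by $\tan\alpha=\theta'\sin t$. The
Euler--Lagrange equation of (\ref{vol}) is
\begin{equation}
p'=\frac{a\,W'(\theta)}{\cos\alpha},\qquad p=a\sin t\;W(\theta)\sin\alpha.
\label{EL}
\end{equation}
Let a dot denote the derivative in $\sigma=\log\tan(t/2)$. Then (\ref{EL})
becomes the autonomous system
\begin{equation}
\dot{\theta}=\tan\alpha,\qquad\dot{\alpha}=G(\theta)-D(t)\tan\alpha,\qquad
\dot{t}=\sin t,\label{sys}
\end{equation}
with
\[
G=\frac{W'}{W}=\frac{22\tan\theta}{1+12\tan^{2}\theta}-\tan\theta,\qquad
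D=4\cos t-(\ell-1)\frac{\sin^{2}t}{\cos t}.
\]
We have $W'=3\sin\theta\,(7-11\sin^{2}\theta)$. So $W$ has a single critical
point $\theta_{0}$ in $(0,\pi/2)$, which is its maximum, and
\[
\sin^{2}\theta_{0}=\frac{7}{11},\qquad G'(0)=21,\qquad
G'(\theta_{0})=-\frac{21}{4}.
\]
The constant solution $(\theta,\alpha)\equiv P:=(\theta_{0},0)$ is the cylinder
over the cone of \cite{XYZ}. We fix $t_{1}\in(0,\pi/2)$ such that
\[
3\leq D(t)\leq4\qquad\text{for }0\leq t\leq t_{1}.
\]
Finally we set $E=W(\theta)\cos\alpha$ and
\[
\mathcal{R}=\left\{(\theta,\alpha):\ 0<\theta<\tfrac{\pi}{2},\ \
|\alpha|<\tfrac{\pi}{2},\ \ E>1,\ \ \theta+\alpha<\arctan20\right\}.
\]
This is an open set containing $P$. Since $W\leq12\cos\theta$, the inequality
$E>1$ implies
\begin{equation}
\cos\theta\cos\alpha>\frac{1}{12},\qquad\tan\theta<12.\label{bd}
\end{equation}

\begin{lemma}
\label{graph} Let $(\theta,\alpha)$ solve (\ref{sys}) for $0<t<\pi/2$ with
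values in $\mathcal{R}$. Suppose that it tends to $(0,0)$ as $t\rightarrow0$,
and to a point $(b,0)\in\mathcal{R}$ as $t\rightarrow\pi/2$. Then (\ref{ansatz})
and (\ref{curve}) define a nonlinear regular cone solution with Lipschitz
constant at most $42$.
\end{lemma}

\begin{proof}
The cone over (\ref{curve}) has the unit normal $\nu=(\nu_{1},\nu_{2},\nu_{3})$
in $(r,\rho,s)$ space, where
\begin{align*}
\nu_{1}&=-\cos\alpha\sin\theta-\cos t\sin\alpha\cos\theta,\\
\nu_{2}&=\cos\alpha\cos\theta-\cos t\sin\alpha\sin\theta,\\
\nu_{3}&=\sin t\sin\alpha.
\end{align*}
If $\alpha\geq0$, then $\nu_{2}\geq\cos(\theta+\alpha)>1/\sqrt{401}$. If
$\alpha<0$, then $\nu_{2}>1/12$ by (\ref{bd}). Hence
\[
\frac{d}{dt}\left(\frac{r}{s}\right)=\frac{d}{dt}(\tan t\cos\theta)
=\frac{\nu_{2}}{\cos^{2}t\cos\alpha}>0,
\]
and $r/s$ increases from $0$ to $\infty$. So the cone is the graph of a smooth
function $\rho$ on the whole open quadrant, with
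\[
\nabla\rho=-\frac{(\nu_{1},\nu_{3})}{\nu_{2}},\qquad|\nabla\rho|<20,\qquad
\frac{\rho}{r}=\tan\theta<12.
\]
The singular values of $Df$ are $|\nabla\rho|$, $\sqrt{12}\rho/r$ (twice), and
zero. All of them are less than $42$.

At a point with $x=0$ and $y\neq0$, both $\rho/r$ and $\nabla\rho$ tend to zero.
At a point with $y=0$ and $x\neq0$, we have $\rho/r\rightarrow\tan b$ and
$\nabla\rho\rightarrow(\tan b,0)$. Therefore $f$ extends to a $C^{1}$ map on
$\mathbb{R}^{n}\setminus\{0\}$. The vector fields under the divergence in
(\ref{MS}) are continuous there, and they are divergence free away from
$\{x=0\}\cup\{y=0\}$. Near any point other than the origin, this exceptional set
lies in a hyperplane. Integrating by parts on both sides of the hyperplane, we
see that $f$ is a weak solution to (\ref{MS}) in $\mathbb{R}^{n}\setminus\{0\}$.
By Morrey's theorem, $C^{1}$ weak solutions to (\ref{MS}) are real analytic (see
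\cite{Mor} and \cite[Section 2]{LO}). Lastly, $f$ is even and not identically
zero, so it is not linear.
\end{proof}

We next construct the solutions with the required behavior at $t=0$. The origin
is a hyperbolic equilibrium of (\ref{sys}) in $(\theta,\alpha,t)$ space, with
eigenvalues $3$, $-7$ and $1$. Its local unstable manifold is smooth, is tangent
to $(1,3,0)$ and $(0,0,1)$, and contains a segment of the $t$ axis. It is thus a
graph $\alpha=A(\theta,t)$ with $A(0,t)=0$ and $A_{\theta}(0,0)=3$. Fix a small
$\delta\in(0,\min\{t_{1},\theta_{0}\})$ such that
\begin{equation}
2\theta\leq\tan A(\theta,t)\leq4\theta\qquad\text{for }0\leq\theta,t\leq\delta.
\label{unst}
\end{equation}
For $0<\tau\leq\delta$, let $(\theta_{\tau}(t),\alpha_{\tau}(t))$ be the
solution which equals $(\delta,A(\delta,\tau))$ at $t=\tau$. By (\ref{unst}),
for $0<t\leq\tau$ it lies on the graph of $A$, has $\alpha_{\tau}>0$, and tends
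to $(0,0)$ as $t\rightarrow0$. Moreover, $\tau$ is the first time at which
$\theta_{\tau}=\delta$, so different values of $\tau$ give different solutions.

We shall use polar coordinates around $P$,
\[
\theta-\theta_{0}=R\cos\psi,\qquad\alpha=-R\sin\psi.
\]
Since $P$ is a constant solution, $R$ never vanishes along
$(\theta_{\tau},\alpha_{\tau})$. We choose the continuous branch of $\psi$ which
lies in $(\pi/2,3\pi/2)$ at $t=\tau$.

\begin{lemma}
\label{spiral} The solution $(\theta_{\tau},\alpha_{\tau})$ exists and stays in
$\mathcal{R}$ for $0<t\leq t_{1}$. As $\tau\rightarrow0$ it converges to $P$ for
each such $t$. The curve
\[
S(\tau)=(\theta_{\tau}(t_{1}),\alpha_{\tau}(t_{1}))
\]
is smooth and injective, and along it $\psi\rightarrow+\infty$ as
$\tau\rightarrow0$.
\end{lemma}

\begin{proof}
From (\ref{sys}) we get
\begin{equation}
\frac{d}{d\sigma}\log E=D(t)\tan^{2}\alpha.\label{mono}
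\end{equation}
So $E$ is nondecreasing for $t\leq t_{1}$. It tends to $1$ as $t\rightarrow0$
and is strictly increasing for $t\leq\tau$. Thus $E>1$. The sets $\{E\geq c\}$
with $c>1$ are compact in $(0,\pi/2)\times(-\pi/2,\pi/2)$. Hence the solution
exists up to $t_{1}$ and satisfies (\ref{bd}).

Suppose that $\theta+\alpha$ reaches $\arctan20$ for the first time at some
$t\leq t_{1}$. At that time let $u=\tan\theta\in(0,12)$. Then
$\tan\alpha=(20-u)/(1+20u)>0$, and $D\geq3$ gives
$\dot{\theta}+\dot{\alpha}\leq G-2\tan\alpha$. Therefore
\begin{align*}
\left(u+\frac{1}{20}\right)(\dot{\theta}+\dot{\alpha})
&\leq\frac{22u^{2}}{1+12u^{2}}+\frac{11}{10}\cdot\frac{u}{1+12u^{2}}
+\left(\frac{u}{20}-u^{2}\right)-2\\
&\leq\frac{11}{6}+\frac{11}{20\sqrt{12}}+\frac{1}{1600}-2<0.
\end{align*}
This is impossible at a first time of contact. So the solution stays in
$\mathcal{R}$. The smoothness and injectivity of $S$ follow from smooth
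dependence and uniqueness for (\ref{sys}).

Now translate $\sigma$ so that $\sigma=0$ at $t=\tau$. As $\tau\rightarrow0$,
the orbits converge on bounded $\sigma$ intervals to the orbit through
$(\delta,A(\delta,0),0)$. On this limit orbit $t\equiv0$ and $D\equiv4$, and
$E>1$ as before. By (\ref{mono}), its forward limit set is a compact invariant
subset of $\{\alpha=0,\ E>1\}$, so it is the point $P$. Given $\varepsilon>0$,
there is then a time $\sigma_{\varepsilon}$ at which
$E>W(\theta_{0})-\varepsilon$ on the limit orbit. The same holds at
$\sigma_{\varepsilon}$ for all small $\tau$, and by (\ref{mono}) it continues to
hold until $t=t_{1}$. The value of $t$ at $\sigma_{\varepsilon}$ tends to zero
with $\tau$, and $E$ attains its maximum $W(\theta_{0})$ only at $P$. This
proves the convergence to $P$.

Near $P$, uniformly for $t\leq t_{1}$, the system (\ref{sys}) gives
\[
\dot{\psi}=\frac{\alpha\dot{\theta}-(\theta-\theta_{0})\dot{\alpha}}{R^{2}}
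=\frac{21}{4}\cos^{2}\psi-D\sin\psi\cos\psi+\sin^{2}\psi+O(R).
\]
The quadratic form on the right is positive definite, because
$D^{2}\leq16<21$. So we can fix $\varepsilon$ and $\kappa>0$ such that, for all
small $\tau$, we have $\dot{\psi}\geq\kappa$ from time $\sigma_{\varepsilon}$
until $t=t_{1}$. The length of this $\sigma$ interval tends to infinity as
$\tau\rightarrow0$, while $\psi(\sigma_{\varepsilon})$ converges to its value on
the limit orbit. The last assertion follows.
\end{proof}

\begin{lemma}
\label{end} There is a compact interval $J$ with $\theta_{0}$ in its interior,
and a family of solutions $(\theta^{b},\alpha^{b})$ to (\ref{sys}) on
$[t_{1},\pi/2)$, $b\in J$, with the following properties.

(1) They extend continuously to $t=\pi/2$ with value $(b,0)$, take values in
$\mathcal{R}$, and depend smoothly on $b$ in $C([t_{1},\pi/2];\mathbb{R}^{2})$.
For $b=\theta_{0}$ the solution is the constant $P$.

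(2) $\Gamma(b)=(\theta^{b}(t_{1}),\alpha^{b}(t_{1}))$ is an embedded arc through
$P$. Its two halves are of the form $\psi=\gamma_{\pm}(R)$, $0<R\leq R_{1}$,
where $\gamma_{\pm}$ are continuous functions with oscillation less than $1$.
\end{lemma}

\begin{proof}
Let $Kh(t)=a(t)^{-1}\int_{t}^{\pi/2}ah$. Since $a(t')\leq Ca(t)$ for
$t_{1}\leq t\leq t'\leq\pi/2$, we have $|Kh(t)|\leq C\int_{t}^{\pi/2}|h|$. Thus
$K$ is a Volterra operator on $C([t_{1},\pi/2])$, and $Kh(\pi/2)=0$. Consider
the equations
\[
\theta(t)+\int_{t}^{\pi/2}\frac{\tan\alpha(t')}{\sin t'}\,dt'=b,\qquad
\sin\alpha+\frac{1}{W(\theta)\sin t}\,
K\left(\frac{W'(\theta)}{\cos\alpha}\right)=0.
\]
Their continuous solutions near $P$ satisfy (\ref{EL}) and equal $(b,0)$ at
$t=\pi/2$. For $b=\theta_{0}$ the constant $P$ is a solution. The linearization
there is the identity plus a Volterra operator with bounded kernel, and so it is
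invertible. The implicit function theorem gives (1).

The $b$ derivative of the family at $b=\theta_{0}$ solves the linearization of
(\ref{sys}) on $[t_{1},\pi/2)$ and tends to $(1,0)$ as $t\rightarrow\pi/2$. It
cannot vanish at $t_{1}$, since otherwise it would vanish identically. So
$\Gamma'(\theta_{0})\neq0$, and (2) holds after we shrink $J$.
\end{proof}

With these lemmas we can prove Theorem \ref{main}.

\begin{proof}
Choose $\tau_{0}$ so that $R<R_{1}$ at $S(\tau)$ for $\tau\leq\tau_{0}$, and let
\[
Z=\{\tau\in(0,\tau_{0}]:\ S(\tau)\in\Gamma(J)\}.
\]
This set is closed in $(0,\tau_{0}]$. Along $S$, the continuous function
$\psi-\gamma_{+}(R)$ tends to $+\infty$ as $\tau\rightarrow0$, and so it passes
through all large multiples of $2\pi$. Hence $Z$ accumulates at $0$. The
complement of $Z$ also accumulates at $0$, because the ranges of $\gamma_{\pm}$
omit some angle modulo $2\pi$.

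For $\tau\in Z$, write $S(\tau)=\Gamma(b)$. The solutions
$(\theta_{\tau},\alpha_{\tau})$ and $(\theta^{b},\alpha^{b})$ agree at $t_{1}$,
and together they form one solution on $(0,\pi/2)$. By Lemma \ref{graph} it
defines a nonlinear regular cone solution with Lipschitz constant at most $42$.
Let $V(\tau)$ be its value in (\ref{vol}). It remains to show that $V$ takes
infinitely many values on $Z$.

The integrand of (\ref{vol}) is $aW(\theta)/\cos\alpha$, which is uniformly
bounded by (\ref{bd}). As $\tau\rightarrow0$ in $Z$, we have
$b\rightarrow\theta_{0}$, and the solution tends to $P$ for every
$t\in(0,\pi/2)$. Hence
\begin{equation}
V(\tau)\rightarrow W(\theta_{0})\int_{0}^{\pi/2}a(t)\,dt.\label{lim}
\end{equation}

\textbf{Claim.} If $\tau'<\tau''$ belong to $Z$ and no point between them does,
then $V(\tau')\neq V(\tau'')$.

Let $V_{-}(\tau)$ be the part of the integral (\ref{vol}) over $(0,t_{1})$ for
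$\theta_{\tau}$, and let $V_{+}(b)$ be the part over $(t_{1},\pi/2)$ for
$\theta^{b}$. By (\ref{EL}), the $\tau$ derivative of the integral over
$(\varepsilon,t_{1})$ equals the boundary term
$\left[p\,\partial_{\tau}\theta_{\tau}\right]_{\varepsilon}^{t_{1}}$. We
integrate this over $[\tau',\tau'']$. For $\varepsilon<\tau'$, the contribution
of $t=\varepsilon$ is, up to sign,
\[
a(\varepsilon)\sin\varepsilon
\int_{\theta_{\tau'}(\varepsilon)}^{\theta_{\tau''}(\varepsilon)}
W(\theta)\sin A(\theta,\varepsilon)\,d\theta,
\]
which tends to zero with $\varepsilon$. In the same computation for $V_{+}$, the
boundary term at $\pi/2$ vanishes by Lemma \ref{end}(1). Write
$S(\tau')=\Gamma(b')$ and $S(\tau'')=\Gamma(b'')$, and regard $p$ at $t=t_{1}$
as a function of $(\theta,\alpha)$. We obtain
\[
V_{-}(\tau'')-V_{-}(\tau')=\int_{\tau'}^{\tau''}S^{*}(p\,d\theta),\qquad
V_{+}(b'')-V_{+}(b')=-\int_{b'}^{b''}\Gamma^{*}(p\,d\theta).
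\]
Both $S$ and $\Gamma$ are injective, and the two arcs meet only at their
endpoints. They form a rectifiable Jordan curve, which bounds a domain
$\Omega\subset(0,\pi/2)\times(-\pi/2,\pi/2)$. By Green's formula,
\[
|V(\tau'')-V(\tau')|=a(t_{1})\sin t_{1}\iint_{\Omega}W(\theta)\cos\alpha\;
d\theta\,d\alpha>0.
\]
This proves the Claim.

Since both $Z$ and its complement accumulate at $0$, there are pairs
$\tau',\tau''$ as in the Claim arbitrarily close to $0$. If $V$ took only
finitely many values on $Z$, then by (\ref{lim}) it would be constant for small
$\tau\in Z$, contrary to the Claim. Theorem \ref{main} is proved.
\end{proof}

\section{\textbf{The Four Dimensional Case}}

The links of Section 2 degenerate to a singular one as $\tau\rightarrow0$. In
this section we show that no such degeneration occurs for $n=4$. We use the
Bernstein theorem of Fischer-Colbrie \cite{FC}: a smooth solution to (\ref{MS})
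on all of $\mathbb{R}^{3}$ with bounded gradient is affine, in any codimension.

\begin{lemma}
\label{compact} The regular cone solutions
$f:\mathbb{R}^{4}\rightarrow\mathbb{R}^{m}$ with Lipschitz constant at most $L$
form a compact subset of $C^{\infty}(\mathbb{S}^{3};\mathbb{R}^{m})$.
\end{lemma}

\begin{proof}
Smooth solutions satisfy $\sum g^{ij}D_{ij}f=0$. By the Schauder estimates, it
is enough to bound $|D^{2}f|$ on $\mathbb{S}^{3}$. Suppose instead that there
are solutions $f_{k}$ and points $q_{k}\rightarrow q$ in $\mathbb{S}^{3}$ with
\[
\lambda_{k}=|D^{2}f_{k}(q_{k})|=\max_{\mathbb{S}^{3}}|D^{2}f_{k}|
\rightarrow\infty.
\]
The maps
$u_{k}(z)=\lambda_{k}\left(f_{k}(q_{k}+z/\lambda_{k})-f_{k}(q_{k})\right)$ solve
(\ref{MS}) for $|z|\leq\lambda_{k}/2$. There they have Lipschitz constant at
most $L$, and $|D^{2}u_{k}|\leq2$. A subsequence converges smoothly on compact
sets to an entire solution $u$ with bounded gradient and $|D^{2}u(0)|=1$.

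Homogeneity gives $D^{2}f_{k}(x)x=0$, and so $D^{2}u\,q\equiv0$. Hence $D_{q}u$
is constant, and the graph of $u$ is invariant under translations along
$e=(q,D_{q}u)$. It is the product of $\mathbb{R}e$ with a three dimensional
minimal submanifold $M\subset e^{\perp}$. Let
$\Pi:e^{\perp}\rightarrow q^{\perp}\subset\mathbb{R}^{4}$ be the restriction of
the orthogonal projection of $\mathbb{R}^{4+m}$ onto $q^{\perp}$. Then $\Pi$
maps $M$ bijectively onto $q^{\perp}$. The inverse sends $z$ to the projection
of $(z,u(z))$ onto $e^{\perp}$, so it is smooth and Lipschitz. It follows that
$M$ is an entire graph with bounded gradient over the orthogonal complement of
$\ker\Pi$ in $e^{\perp}$. By the Bernstein theorem $M$ is flat, which
contradicts $|D^{2}u(0)|=1$.
\end{proof}

We conclude with the proof of Theorem \ref{four}.

\begin{proof}
Suppose that $f_{k}$ is a sequence of such solutions with pairwise different
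densities. By Lemma \ref{compact}, we may assume that their links converge
smoothly to a closed embedded minimal submanifold $\Sigma$ of
$\mathbb{S}^{m+3}$. For large $k$ they are the graphs of normal sections $v_{k}$
over $\Sigma$, with $v_{k}\rightarrow0$ in $C^{3}$. Let $\mathcal{V}(v)$ be the
volume of the graph of a section $v$, and let $\mathcal{M}(v)$ be the $L^{2}$
gradient of $\mathcal{V}$. The \L ojasiewicz--Simon inequality
\cite[Theorem 3]{S} provides $\mu\in(0,1/2)$ and $C$ such that
\[
|\mathcal{V}(v)-\mathcal{V}(0)|^{1-\mu}\leq C\,\|\mathcal{M}(v)\|_{L^{2}(\Sigma)}
\]
for all $v$ that are sufficiently small in $C^{3}$. Since
$\mathcal{M}(v_{k})=0$, we get $\mathcal{V}(v_{k})=\mathcal{V}(0)$ for all large
$k$. This contradiction proves Theorem \ref{four}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}Barbosa, J. L. M., \emph{An extrinsic rigidity theorem for minimal
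immersions from $S^{2}$ into $S^{n}$}, J. Differential Geom., \textbf{14}
(1979), 355--368.

\bibitem{Bo}B\"{o}hm, C., \emph{Inhomogeneous Einstein metrics on
low-dimensional spheres and other low-dimensional spaces}, Invent. Math.,
\textbf{134} (1998), 145--176.

\bibitem{D}Dimler, B., \emph{Partial regularity for Lipschitz solutions to the
minimal surface system}, arXiv:2306.12586.

\bibitem{DY}Ding, W. and Yuan, Y., \emph{Resolving the singularities of the
minimal Hopf cones}, J. Partial Differential Equations, \textbf{19} (2006),
218--231.

\bibitem{FC}Fischer-Colbrie, D., \emph{Some rigidity theorems for minimal
submanifolds of the sphere}, Acta Math., \textbf{145} (1980), 29--46.

\bibitem{HNY}Han, Q., Nadirashvili, N., and Yuan, Y., \emph{Linearity of
homogeneous order-one solutions to elliptic equations in dimension three},
Comm. Pure Appl. Math., \textbf{56} (2003), 425--432.

\bibitem{H}Hsiang, W.-Y., \emph{Minimal cones and the spherical Bernstein
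problem, I}, Ann. of Math., \textbf{118} (1983), 61--73.

\bibitem{HL}Hsiang, W.-Y. and Lawson, H. B. Jr., \emph{Minimal submanifolds of
low cohomogeneity}, J. Differential Geom., \textbf{5} (1971), 1--38.

\bibitem{LO}Lawson, H. B. Jr. and Osserman, R., \emph{Non-existence,
non-uniqueness and irregularity of solutions to the minimal surface system},
Acta Math., \textbf{139} (1977), 1--17.

\bibitem{Mor}Morrey, C. B. Jr., \emph{Multiple Integrals in the Calculus of
Variations}, Springer-Verlag, New York, 1966.

\bibitem{Mos}Moser, J., \emph{On Harnack's theorem for elliptic differential
equations}, Comm. Pure Appl. Math., \textbf{14} (1961), 577--591.

\bibitem{S}Simon, L., \emph{Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems}, Ann. of Math.,
\textbf{118} (1983), 525--571.

\bibitem{XYZ}Xu, X., Yang, L., and Zhang, Y., \emph{On Lawson--Osserman
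constructions}, arXiv:1610.08162. See also \emph{Dirichlet boundary values on
Euclidean balls with infinitely many solutions for the minimal surface system},
J. Math. Pures Appl., \textbf{129} (2019), 266--300.

\end{thebibliography}
\end{document}
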